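\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tint}{\operatorname{int}}

\title{A short proof of an order dichotomy for semiflows\\ monotone with respect to high-rank cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous semiflows on a Banach space that are strongly monotone with respect to a cone of rank $k$. Feng, Wang and Wu proved that the $\omega$-limit set of a pseudo-ordered precompact semi-orbit is ordered, or is an unordered set of equilibria, or has an ordered homoclinic property. We give a proof of about one page, based on one elementary lemma about time lags. It shows more: the third alternative can be deleted, and no flow extension on the limit set is needed. We also derive the reduction to a flow in $\R^k$ and the Poincar\'e--Bendixson theorem for $k=2$. An example shows that, in this generality, the reduced flow need not come from a Lipschitz vector field.
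\end{abstract}

\section{Introduction}

This paper concerns the limit sets of a \emph{continuous semiflow $\Phi_t$ on a Banach space $X$ that is strongly monotone with respect to a cone $C$ of rank $k$}. Such cones go back to Krasnoselskii, Lifshits and Sobolev \cite{KLS} and to Fusco and Oliva \cite{FO}. Two points are called ordered when their difference lies in $C$. If $C=K\cup(-K)$ with $K$ a convex cone, then $k=1$, which is the setting of classical monotone systems \cite{HS,Smi}. Higher ranks arise from competitive systems \cite{Hir} and from monotone cyclic feedback systems \cite{MPS}.

A semi-orbit is \emph{pseudo-ordered} if it contains two distinct ordered points. In the classical theory such a semi-orbit, when precompact, converges to an equilibrium. For higher rank there is no transitive order to work with, and one asks instead whether the $\omega$-limit set $\Omega$ is ordered. Sanchez \cite{San} raised this question. Using the Closing Lemma, he proved for a class of smooth flows on $\R^n$ that each single orbit in $\Omega$ is ordered. Feng, Wang and Wu \cite{FWW} extended this to continuous semiflows that admit a flow extension on their limit sets. Their main result, \cite[Theorem B]{FWW}, is the following \emph{trichotomy}:
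\begin{itemize}
\item[(i)] $\Omega$ is ordered; or
\item[(ii)] $\Omega$ is an unordered set of equilibria; or
\item[(iii)] $\Omega$ has a proper, ordered, invariant subset $\tilde B$ such that every $p\in\Omega\setminus\tilde B$ has $\alpha(p)\cup\omega(p)\subset\tilde B$, with $\alpha(p)$ consisting of equilibria.
\end{itemize}
Once the single orbits are known to be ordered, their proof takes five lemmas and three propositions. It sorts the orbit closures in $\Omega$ into two classes and analyzes $\alpha$-limit sets and minimal sets. Later work starts from the trichotomy and excludes (ii) and (iii) by linearization, for smooth flows on $\R^n$ \cite{FWW2} and for smooth, strongly focusing monotone semiflows \cite{Feng}.

We prove directly that \emph{either {\rm(i)} or {\rm(ii)} holds}, assuming only continuity and strong monotonicity. This contains the trichotomy. To our knowledge, (iii) had not been removed before without smoothness.

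The idea is to compare the given semi-orbit $\Phi_t(x)$ with a second one, $\Phi_t(y)$, and to record the lags $\tau$ for which $\Phi_t(x)$ and $\Phi_{t+\tau}(y)$ eventually become strongly ordered. These lags form an open set, and at a boundary lag the two semi-orbits are asymptotic (Lemma \ref{L:lag}). Taking $y=x$ shows that each orbit in $\Omega$ is ordered. Taking for $y$ a limit of preimages of a point in an unordered pair gives the dichotomy.

Continuation in a time lag is not new. It appears in \cite[Proposition 2]{San} and \cite[Proposition 3.1, Lemmas 4.6 and 4.7]{FWW}, and is related to the classical colimiting principle \cite{Smi}. Carrying an order relation forward from a limit of preimages also occurs in the proof of \cite[Proposition 4.5]{FWW}. The saving here comes from always keeping $x$ itself as one of the two points compared, instead of comparing two orbits inside $\Omega$. No result of these papers is used in our proofs.

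One clause of \cite[Theorem B]{FWW} needs a correction. For a complemented cone, it asserts that an equilibrium-free $\Omega$ is conjugate to a compact invariant set of a \emph{Lipschitz vector field} in $\R^k$. We prove the conjugacy to a compact flow in $\R^k$, which is the form announced in the abstract of \cite{FWW}. The Lipschitz refinement holds for Lipschitz differential equations in $\R^n$ (Proposition \ref{P:lip}), but it is false for general continuous semiflows (Proposition \ref{P:example}).

Section 2 fixes the notation and states Theorems A--D, lettered as in \cite{FWW}. Section 3 contains the lemma on lags and the proof of Theorem A. Theorems B and D are proved in Section 4, which completes the proof of the main result. Section 5 treats the Poincar\'e--Bendixson theorem, and Section 6 discusses the regularity of the reduced flow.

\section{Notations and main results}

Let $(X,\|\cdot\|)$ be a real Banach space.

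\begin{defn}
A closed set $C\subset X$ is a \emph{cone of rank $k$} if $\R C\subset C$ and the largest dimension of a linear subspace contained in $C$ is $k$. It is \emph{$k$-solid} if $H\setminus\{0\}\subset\tint C$ for some $k$-dimensional subspace $H$. It is \emph{complemented} if $H^c\cap C=\{0\}$ for some subspace $H^c$ of codimension $k$.
\end{defn}

We write $y\sim z$ (\emph{ordered}) if $y-z\in C$, and $y\approx z$ (\emph{strongly ordered}) if $y-z\in\tint C$. A pair that is not ordered is \emph{unordered}. A set is ordered if any two of its points are ordered, and unordered if any two distinct points of it are unordered.

Let $\Phi:[0,\infty)\times X\to X$ be a continuous semiflow and $E$ its set of equilibria. For every point $y$ we abbreviate
\[
y(t)=\Phi_t(y),\qquad O^+(y)=\{y(t):t\ge0\}.
\]
If $O^+(x)$ is precompact, then its $\omega$-limit set $\omega(x)$ is nonempty and compact, and $\Phi_t(\omega(x))=\omega(x)$ for all $t\ge0$. A \emph{full-orbit} is the image of a map $\psi:\R\to X$ with $\Phi_t(\psi(s))=\psi(s+t)$ for $s\in\R$ and $t\ge0$. Two flows are \emph{topologically conjugate} if a homeomorphism intertwines their time-$t$ maps for all $t$.

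\begin{defn}
The semiflow is \emph{strongly monotone} with respect to $C$ if $y\sim z$ and $y\ne z$ imply $y(t)\approx z(t)$ for all $t>0$. A semi-orbit is \emph{pseudo-ordered} if it contains two distinct ordered points.
\end{defn}

The hypotheses of \cite{FWW} are the following.
\begin{itemize}
\item[\bf(A1)] The continuous semiflow $\Phi_t$ is strongly monotone with respect to a $k$-solid cone $C$.
\item[\bf(A2)] On each nonempty $\omega$-limit set, $\Phi_t$ extends to a flow.
\end{itemize}
We will use without comment that $\sim$ is closed and $\approx$ is open in $X\times X$, that both relations are symmetric, and that under (A1) both are preserved by $\Phi_t$ for $t\ge0$.

\medskip
\noindent\textbf{Theorem A.} \emph{Assume {\rm(A1)}, and let $O^+(x)$ be precompact and pseudo-ordered. Then $p\sim p(t)$ for all $p\in\omega(x)$ and $t\ge0$. Hence every full-orbit in $\omega(x)$ has ordered closure.}

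\medskip
\noindent\textbf{Theorem B.} \emph{Assume {\rm(A1)}, and let $O^+(x)$ be precompact and pseudo-ordered. Then either
\begin{itemize}
\item[\rm(i)] $\omega(x)$ is ordered; or
\item[\rm(ii)] $\omega(x)$ is unordered and $\omega(x)\subset E$.
\end{itemize}
In particular, {\rm(i)} holds when $\omega(x)\cap E=\emptyset$. In case {\rm(i)}, if {\rm(A2)} holds and $C$ is complemented, then the flow on $\omega(x)$ is topologically conjugate to a flow on a compact subset of $\R^k$.}

\medskip
\noindent\textbf{Theorem C.} \emph{Assume {\rm(A1)--(A2)}, with $k=2$ and $C$ complemented. If $O^+(x)$ is precompact and pseudo-ordered and $\omega(x)\cap E=\emptyset$, then $\omega(x)$ is a periodic orbit.}

\medskip
\noindent\textbf{Theorem D.} \emph{Assume {\rm(A1)}. If $O^+(x)$ is precompact and unordered and $x\notin E$, then $\omega(x)$ is unordered (possibly a single equilibrium).}

\begin{rmk}
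Theorems B and D together say that, under (A1) alone, the $\omega$-limit set of any precompact semi-orbit is either ordered or unordered.
\end{rmk}

\section{Proof of Theorem A}

In Sections 3--5 we assume (A1), fix a point $x$ with precompact semi-orbit, and put $\Omega=\omega(x)$. For $y\in\Omega\cup\{x\}$, define the set of \emph{lags}
\[
L(y)=\{\tau\in\R:\ x(t)\approx y(t+\tau)\ \text{for all large }t\}.
\]
Since $\approx$ is preserved, a single relation $x(s)\approx y(s')$ already gives $s'-s\in L(y)$. In particular $L(y)$ is open, by continuity.

\begin{lem}\label{L:lag}
If $\tau$ is a boundary point of $L(y)$, then $\|x(t)-y(t+\tau)\|\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Otherwise, by precompactness, there are $t_n\to\infty$ with $x(t_n)\to a$ and $y(t_n+\tau)\to b\ne a$. Let $h\ge0$. If $\tau+h\in L(y)$, then $x(t_n)\sim y(t_n+\tau+h)$ for large $n$, so $a\sim b(h)$. If $\tau-h\in L(y)$, then $x(t_n+h)\sim y(t_n+\tau)$ for large $n$, so $a(h)\sim b$. One of these cases occurs for arbitrarily small $h$, and therefore $a\sim b$.

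Strong monotonicity now gives $a(1)\approx b(1)$, so $x(t_n+1)\approx y(t_n+1+\tau)$ for large $n$. Thus $\tau\in L(y)$, which is impossible for a boundary point of an open set.
\end{proof}

\begin{proof}[Proof of Theorem A]
There are $t_1<t_2$ such that $x(t_1)$ and $x(t_2)$ are distinct and ordered. Then $t_2-t_1\in L(x)$, so the open set $L(x)\cap(0,\infty)$ has a component $(\alpha,\beta)$. Let $p\in\Omega$. Passing to the limit along a sequence $x(s_n)\to p$, $s_n\to\infty$, we find that $p\sim p(\tau)$ for $\tau\in(\alpha,\beta)$, and that $p(\tau)=p$ for $\tau\in\partial L(x)\cap(0,\infty)$, by Lemma \ref{L:lag}.

Either $\alpha=0$ or $\alpha\in\partial L(x)$, so $p(\alpha)=p$. Hence
\[
p\sim p(\alpha+t)=p(t)\qquad\text{for }0\le t<\beta-\alpha .
\]
If $\beta=\infty$, this is the assertion. If $\beta<\infty$, then also $p(\beta)=p$, so $p(\beta-\alpha)=p$, and the points $p(t)$ with $0\le t<\beta-\alpha$ exhaust $O^+(p)$.

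Finally, of any two points on a full-orbit in $\Omega$, one lies on the semi-orbit of the other. So the full-orbit is ordered, and so is its closure.
\end{proof}

\section{Proofs of Theorems B and D}

We note first that, for $m\in\Omega$,
\begin{equation}\label{E:nonempty}
m\sim z\ \text{ for some } z\in\Omega\setminus\{m\}\quad\Longrightarrow\quad L(m)\ne\emptyset .
\end{equation}
Indeed, $z(1)\approx m(1)$ and $z(1)\in\Omega$, so $x(s)\approx m(1)$ for some $s$.

\begin{proof}[Proof of Theorem B]
Suppose that $\Omega$ is not ordered. Then for each $m\in\Omega$,
\begin{equation}\label{E:all}
L(m)=\emptyset\quad\text{or}\quad L(m)=\R .
\end{equation}
For otherwise $L(m)$ has a boundary point, Lemma \ref{L:lag} gives $\Omega=\omega(m)\subset\overline{O^+(m)}$, and this set is ordered by Theorem A.

\emph{We claim that if $p,q\in\Omega$ are unordered, then $q$ is ordered with no point of $\Omega\setminus\{q\}$.} Choose $t_n\to\infty$ with $x(t_n)\to p$, and $q_n\in\Omega$ with $q_n(t_n)=q$. Along a subsequence, $q_n\to m\in\Omega$. Theorem A gives $q_n\sim q$, and hence $m\sim q$.

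If $0\in L(m)$, then $x(t)\approx m(t)$ for some $t$, so $x(t)\approx q_n(t)$ for all large $n$. Moving forward to time $t_n$ gives $x(t_n)\sim q$, and in the limit $p\sim q$, which is false. So $0\notin L(m)$, and $L(m)=\emptyset$ by \eqref{E:all}. By \eqref{E:nonempty}, $m$ is ordered with no other point of $\Omega$. Since $m\sim q$, we have $m=q$, and the claim is proved.

Now fix an unordered pair $p,q\in\Omega$. By the claim, every $z\in\Omega\setminus\{q\}$ is unordered with $q$, so the claim applies to $z$ as well. Thus $\Omega$ is unordered. For $z\in\Omega$, the relation $z\sim z(t)$ of Theorem A then forces $z(t)=z$. This proves the dichotomy.

The conjugacy is the usual projection argument \cite{Hir,San,FWW}. Let $H$ and $H^c$ be as in Definition 2.1, so that $X=H\oplus H^c$. The closure of $H^c$ misses $H\setminus\{0\}\subset\tint C$, and therefore equals $H^c$. Hence the projection $\Theta:X\to H\cong\R^k$ along $H^c$ is continuous. As $H^c\cap C=\{0\}$,
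\begin{equation}\label{E:theta}
y\sim z,\quad y\ne z\quad\Longrightarrow\quad\Theta y\ne\Theta z .
\end{equation}
So in case (i), $\Theta$ maps the compact set $\Omega$ homeomorphically onto $\Theta(\Omega)$, and it carries the flow given by (A2) to a flow on $\Theta(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
We argue as in \cite{FWW}. The hypothesis forces $C\ne X$, so $0\notin\tint C$ and strongly ordered points are distinct. If $p,q\in\Omega$ were distinct and ordered, then $p(1)\approx q(1)$. Hence $x(s)\approx x(t)$ for some $s,t$, and $O^+(x)$ would not be unordered.
\end{proof}

\section{Poincar\'e--Bendixson Theorem (Theorem C)}

The proof in \cite{FWW} follows an argument for planar vector fields from \cite{Smi}. The projected flow is only known to be continuous, so we use instead the following three facts about the plane.
\begin{itemize}
\item[(P1)] A continuous semiflow on a nonempty compact subset of $\R^2$ has an equilibrium or a periodic orbit (Bochi and Morris \cite[Theorem 2.4 and Section 3.1]{BM}).
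\item[(P2)] A homeomorphism from a Jordan curve in $\R^2$ onto the unit circle extends to a homeomorphism of the plane (Schoenflies; see \cite{Moi}).
\item[(P3)] Let $f_1,f_2$ be continuous real functions on a rectangle. Suppose $f_1\ge0$ on one side and $f_1\le0$ on the opposite side, and likewise for $f_2$ on the other two sides. Then $f_1$ and $f_2$ have a common zero (Poincar\'e--Miranda; see \cite{Kul}).
\end{itemize}
The last step below is a variant of the classical horizontal chord argument.

\begin{proof}[Proof of Theorem C]
By Theorem B and (P1), $\Omega$ is ordered and contains a periodic orbit $\gamma=O^+(m)$. Rescale time so that its minimal period is $2\pi$, and suppose that $\Omega\ne\gamma$. Then $t\mapsto x(t)$ is injective and avoids $\gamma$.

By \eqref{E:nonempty}, $L(m)\neq\emptyset$. By Lemma \ref{L:lag}, $L(m)$ has no boundary point, since $\Omega\ne\omega(m)$. So $L(m)=\R$. The open subsets $\{\tau:x(t)\approx m(t+\tau)\}$ of $[0,2\pi]$ increase with $t$ and cover this interval. Hence some $x(t_0)$ is strongly ordered with every point of $\gamma$. As $x(t)$ accumulates at $m$, the sequence $x(t_0+2\pi n)$ accumulates at a point of $\gamma$. So there are a positive multiple $T$ of $2\pi$ and $\delta\in(0,1)$ such that $x(t_0)\approx x(t_0+\tau)$ whenever $|\tau-T|\le\delta$.

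By (P2), choose a homeomorphism $h:H\to\mathbb C$ with $h(\Theta m(s))=e^{is}$, and put $w(t)=h(\Theta x(t))$. Monotonicity and \eqref{E:theta} give
\begin{equation}\label{E:simple}
|w(t)|\ne1\quad\text{and}\quad w(t+\tau)\ne w(t)\qquad\text{for }t\ge t_0,\ |\tau-T|\le\delta .
\end{equation}
Let $\rho(t)=\bigl||w(t)|-1\bigr|$. The only points of $\Omega$ that $h\circ\Theta$ sends to the unit circle are those of $\gamma$, so $\liminf_{t\to\infty}\rho(t)=0<\limsup_{t\to\infty}\rho(t)$. We can therefore choose $c>0$ and intervals $[a_n,b_n]$, with $a_n\to\infty$, such that $\rho>c$ at both ends and $\min_{[a_n,b_n]}\rho=\rho(t_n)\to0$.

Along a subsequence, $x(t_n-2T)\to p\in\Omega$. Then $p(2T)\in\gamma$, and so $p\in\gamma$ by (A2). Thus $w(t_n+s)\to e^{i(s_0+s)}$ uniformly for $|s|\le2T$, for some $s_0$. Fix a large $n$. Then $\rho<c$ on $[t_n-2T,t_n+2T]$, so this interval lies in $[a_n,b_n]$. Moreover, for $|s|\le 2T$, the point $w(t_n+s)$ has a continuous argument $s_0+\theta(s)$ with $|\theta(s)-s|<\delta/2$.

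On the rectangle $0\le\lambda\le1$, $|\tau-T|\le\delta$, put $s=-\lambda\tau$ and
\[
f_1=\rho(t_n+s+\tau)-\rho(t_n+s),\qquad f_2=\theta(s+\tau)-\theta(s)-T .
\]
Since $\rho$ is minimal at $t_n$, we have $f_1\ge0$ for $\lambda=0$ and $f_1\le0$ for $\lambda=1$. Also $\pm f_2>0$ for $\tau=T\pm\delta$. By (P3) there is a common zero. As $|w|-1$ has constant sign on $[t_0,\infty)$, at this zero $w(t_n+s+\tau)=w(t_n+s)$, contrary to \eqref{E:simple}.
\end{proof}

\section{Discussion and further results}

We turn to the Lipschitz clause of \cite[Theorem B]{FWW}. Nothing in this section is needed for Theorems A--D.

\medskip
\noindent$\bullet$ \emph{Lipschitz differential equations.} Here the clause holds, by Hirsch's argument \cite{Hir}; see also \cite[Theorem 3.17]{HS}.

\begin{prop}\label{P:lip}
In case {\rm(i)} of Theorem B, let $C$ be complemented, let $X=\R^n$, and let $\Phi_t$ be generated by a locally Lipschitz vector field $F$. Then $\omega(x)$ is topologically conjugate to a compact invariant set of a Lipschitz vector field in $\R^k$.
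\end{prop}

\begin{proof}
The unit vectors in $C$ form a compact set on which $\Theta$ does not vanish, so $\|v\|\le M\|\Theta v\|$ on $C$ for some $M$. As $\Omega=\omega(x)$ is ordered, $(\Theta|_\Omega)^{-1}$ is Lipschitz. Hence $\Theta\circ F\circ(\Theta|_\Omega)^{-1}$ is Lipschitz on $\Theta(\Omega)$, and it extends to a Lipschitz vector field on $H$ \cite{McS}. The projected orbits are solutions of this field.
\end{proof}

\noindent$\bullet$ \emph{General continuous flows.} A Lipschitz self-map of a compact subset of $\R^k$ has finite topological entropy \cite[Theorem 3.2.9]{KH}. This applies to the time-one map of a Lipschitz vector field on a compact invariant set. The next result therefore shows that the clause does not follow from (A1)--(A2).

\begin{prop}\label{P:example}
There is a flow on $\R^5$, strongly monotone with respect to the complemented $4$-solid cone $C=\{(u,y)\in\R^4\times\R:|y|\le|u|\}$, with a precompact pseudo-ordered semi-orbit whose $\omega$-limit set contains no equilibrium and has infinite topological entropy.
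\end{prop}

\begin{proof}
Put $\ell(r)=\log(e+1/r)$ and $\mu(r)=r\ell(r)$. The function $\mu$ is increasing and concave. Call a map \emph{log-Lipschitz} if a constant multiple of $\mu$ is a modulus of continuity for it. Since $\int_0^1dr/\mu(r)=\infty$, a log-Lipschitz vector field generates a continuous flow, by Osgood's criterion.

\emph{Step 1: a shift.} List the pairs $(i,j)\in\Z\times\N$, where $\N=\{1,2,\dots\}$, by nondecreasing height $|i|+81^j$. Use this list to index the ternary digits of the points of the middle-thirds Cantor set $K$. Shifting $i$ by one defines a homeomorphism $S$ of $K$, which is the full shift over the alphabet $\{0,2\}^{\N}$. It has infinite entropy, and some point $\xi_0$ has all of $K$ as its $\omega$-limit set.

The $n$th pair has height at most $n+80$, and at most $2\log_{81}h$ pairs have height $h$. Changing $i$ by one changes the height by one, and so moves the $n$th pair by at most $\log_3(n+81)$ places. Suppose $\xi,\xi'\in K$ first differ in place $N$ and $S\xi,S\xi'$ first differ in place $n$. Then $N\le n+\log_3(n+81)$, whence
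\[
|\xi-\xi'|\ge3^{-N},\qquad |S\xi-S\xi'|\le3^{1-n}\le3(N+81)3^{-N}.
\]
So $S$ is log-Lipschitz, and likewise $S^{-1}$. Extend $S^{\pm1}$ to log-Lipschitz functions $g_\pm:\R\to\R$ \cite{McS}.

\emph{Step 2: suspension.} We use Klee's extension trick \cite{Kle}. Applied in turn, the time-one maps of the planar fields
\[
V_1(\xi,\eta)=(0,g_+(\xi)),\qquad V_2(\xi,\eta)=\tfrac\pi2(\eta,-\xi),\qquad V_3(\xi,\eta)=(0,g_-(\xi))
\]
send $(\xi,0)\mapsto(\xi,S\xi)\mapsto(S\xi,-\xi)\mapsto(S\xi,0)$ for $\xi\in K$. Choose smooth real functions $\beta_j$ on $\mathbb C$ such that $t\mapsto\beta_j(e^{2\pi it})$, $0\le t\le1$, is supported in $(\frac{j-1}3,\frac j3)$ and has integral $1$. On $\R^2\times\mathbb C=\R^4$ consider
\[
(\dot\xi,\dot\eta)=\sum_{j=1}^3\beta_j(z)V_j(\xi,\eta),\qquad\dot z=2\pi iz .
\]
Its time-one map sends $(\xi,0,1)$ to $(S\xi,0,1)$ for $\xi\in K$. The orbits of these points fill a compact set $\Lambda=\omega((\xi_0,0,1))$, which has no equilibrium and has infinite entropy. Multiplying the field by a smooth cutoff equal to $1$ near $\Lambda$, we obtain a compactly supported log-Lipschitz field $f$ with the same flow on $\Lambda$.

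\emph{Step 3: monotonicity.} Let $\varphi$ be a standard mollifier on $\R^4$, and put $F(u,y)=\int f(u-yv)\varphi(v)\,dv$. Then $F$ is log-Lipschitz and $F(u,0)=f(u)$. For $y\ne0$, the first derivatives in $(u,y)$ of the convolution kernel have integral zero and $L^1$-norm $O(1/|y|)$. They are supported in a ball of radius $|y|$, on which $f$ oscillates by $O(\mu(|y|))$. Hence $\|DF(u,y)\|\le M\ell(|y|)$ for some $M>0$. The system
\[
\dot u=F(u,y),\qquad\dot y=-G(y),\qquad\text{where }\ G(y)=2M\int_0^y\ell(|s|)\,ds,
\]
is log-Lipschitz and so defines a flow. If $|u-u'|=|y-y'|>0$, integration along the segment joining $(u,y)$ to $(u',y')$ gives
\[
|F(u,y)-F(u',y')|\le\sqrt2\,M\Bigl|\int_{y'}^y\ell(|s|)\,ds\Bigr|<|G(y)-G(y')| .
\]
As $G$ is increasing, it follows that along two distinct solutions $|u-u'|^2-|y-y'|^2$ has positive derivative whenever it vanishes. So the flow is strongly monotone with respect to $C$. The hyperplane $y=0$ is invariant and ordered, and it carries the flow of $f$. The semi-orbit starting at $u=(\xi_0,0,1)$, $y=0$ has the required properties.
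\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J. Bochi and I. D. Morris, \emph{A Poincar\'e--Bendixson theorem for Bebutov shifts and applications to switched systems}, arXiv:2601.05863 (2026).

\bibitem{Feng} L. Feng, \emph{Semiflows strongly focusing monotone with respect to high-rank cones: II. Pseudo-ordered principle}, arXiv:2412.17071 (2024).

\bibitem{FWW} L. Feng, Y. Wang and J. Wu, \emph{Monotone semiflows with respect to high-rank cones on a Banach space}, arXiv:1603.05129; published as \emph{Semiflows ``monotone with respect to high-rank cones'' on a Banach space}, SIAM J. Math. Anal., 49 (2017), pp. 142--161. Statements are quoted from the arXiv version of March 2016.

\bibitem{FWW2} L. Feng, Y. Wang and J. Wu, \emph{Pseudo-ordered principle for flows strongly monotone with respect to high-rank cones}, Theorem A, as reported in \cite{Feng}.

\bibitem{FO} G. Fusco and W. M. Oliva, \emph{A Perron theorem for the existence of invariant subspaces}, Ann. Mat. Pura Appl., 160 (1991), pp. 63--76.

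\bibitem{Hir} M. W. Hirsch, \emph{Systems of differential equations which are competitive or cooperative. I: Limit sets}, SIAM J. Math. Anal., 13 (1982), pp. 167--179.

\bibitem{HS} M. W. Hirsch and H. L. Smith, \emph{Monotone dynamical systems}, in Handbook of Differential Equations: Ordinary Differential Equations, Vol. II, Elsevier, 2005, pp. 239--357.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Kle} V. L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc., 78 (1955), pp. 30--45.

\bibitem{KLS} M. A. Krasnoselskii, E. A. Lifshits and A. V. Sobolev, \emph{Positive Linear Systems: The Method of Positive Operators}, Heldermann, 1989.

\bibitem{Kul} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly, 104 (1997), pp. 545--550.

\bibitem{MPS} J. Mallet-Paret and H. L. Smith, \emph{The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems}, J. Dynam. Differential Equations, 2 (1990), pp. 367--421.

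\bibitem{McS} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc., 40 (1934), pp. 837--842.

\bibitem{Moi} E. E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Springer, 1977.

\bibitem{San} L. A. Sanchez, \emph{Cones of rank 2 and the Poincar\'e--Bendixson property for a new class of monotone systems}, J. Differential Equations, 246 (2009), pp. 1978--1990.

\bibitem{Smi} H. L. Smith, \emph{Monotone Dynamical Systems}, Math. Surveys Monogr. 41, Amer. Math. Soc., 1995.

\end{thebibliography}

\end{document}
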